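\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\sTr}{\operatorname{sTr}}

\begin{document}

\title[Q-operator and fusion relations from one exact sequence]
{Q-operator and fusion relations for $U_q(C^{(2)}(2))$ from one exact sequence}
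\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Wronskian, Baxter and fusion relations of Ip and
Zeitlin for $U_q(C^{(2)}(2))$. The tensor product of the two prefundamental
representations is realized on $\C[x,y]$. Restriction to the diagonal $x=y$
maps it onto a dual Verma module, and the kernel is a shifted copy of the tensor
product itself. All the relations follow from this, as does the commutativity
of the Q-operators.
\end{abstract}

\maketitle

\section{Introduction}

Baxter's Q-operator \cite{bax} reduces the spectral problem for transfer
matrices to a difference equation. Bazhanov, Lukyanov and Zamolodchikov
\cite{blz2}, \cite{blz3} obtained two such operators for
$U_q(\widehat{\mathfrak{sl}}(2))$ as traces over $q$-oscillator modules
$\rho_\pm$ of a Borel subalgebra. These modules are now called prefundamental,
and their general theory is developed in \cite{hj}, \cite{fh}. For the
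superalgebra $U_q(C^{(2)}(2))$, which governs an integrable structure of
superconformal field theory (SCFT), Q-operators were introduced by Kulish and
Zeitlin \cite{kz}. Ip and Zeitlin \cite{iz} completed the picture. Their main
result expresses the evaluation module of every dimension, even or odd, as a
Wronskian in $\rho_+$ and $\rho_-$, and gives the resulting Baxter and fusion
relations, both in the Grothendieck ring and for the transfer matrices of SCFT.

The difficult step is to compare $\rho_+\ox\rho_-$ with a Verma module. In
\cite[Appendix D]{blz3}, \cite[Appendix 2]{kz} and \cite{iz} this is done with
a new basis of the tensor product, built from powers of two sums of
$q$-commuting operators. One must show that it is a basis, compute the action on
it, and sum over an infinite filtration. The shortest version known to us is
that of Khoroshkin and Tsuboi \cite{kts} (see also \cite{cvw}). There the change
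of basis is a $q$-exponential, and the action is found by conjugating the
generators with it.

In this article no change of basis is made. We identify
$N=\rho_-\ox\rho_+$ with $\C[x,y]$ and observe that, with $t=-q^2$, both maps in
\[
0\longrightarrow\C[x,y]\xrightarrow{\ F\mapsto(x-y)F(tx,y)\ }\C[x,y]
\xrightarrow{\ F\mapsto F(x,x)\ }\C[x]\longrightarrow0
\]
respect the action, up to a shift of weight and parity in the first term.
Exactness is evident, and the compatibility with the action comes down to one
identity between products of two binomials. No $q$-binomial coefficient,
$q$-exponential or $q$-character is used. We also deduce the commutativity that
is needed in the Grothendieck ring and is taken for granted in \cite{iz}. The
only result we quote is the existence of the universal $R$-matrix with its
coproduct property and its vertex operator realization, which is what defines
the transfer matrices. The explicit $R$-matrix formulas also given in \cite{iz}
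play no part in the functional relations, and we do not revisit them.

We have not seen this sequence for $\rho_\pm$ in the literature, but its
ingredients are familiar. It is modelled on the Clebsch--Gordan sequence for
binary forms. Polynomial models, and intertwiners that multiply by a function of
two points, are used by Derkachov, Karakhanyan and Kirschner \cite{dkk1},
\cite{dkk2}. The removal of signs in Section \ref{sec:rep} is a form of the
known correspondence with $U_{-iq}(A_1^{(1)})$, see \cite{zh}, \cite{klt},
\cite{iz}, \cite{xz}. The exchange of $\rho_+$ and $\rho_-$ under inversion of
the quantum parameter goes back to \cite{hj}, and a functorial version is in
\cite{pin}. The last step, from the Wronskian to the other relations, is the
usual determinant argument \cite{blz2}.

Section \ref{sec:rep} introduces the modules and their polynomial model. Section
\ref{sec:groth} establishes the exact sequence and the relations in the
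Grothendieck ring, and Section \ref{sec:transfer} converts them into relations
between operators. The Serre relations for our modules are checked in the
Appendix.

\section{The Borel subalgebra of $U_q(C^{(2)}(2))$ and its representations}
\label{sec:rep}

Put $q_*=-iq$ and $t=q_*^2=-q^2$, and assume $t\neq0,1$. We fix a logarithm of
$q_*$ and write $[h]=(q_*^h-q_*^{-h})/(q_*-q_*^{-1})$ for $h\in\C$. The upper
Borel subalgebra $\fb_+$ has odd generators $\cE_0,\cE_1$ and commuting even
generators $\cK_0^{\pm1},\cK_1^{\pm1}$, with
$\cK_i\cE_i=q^2\cE_i\cK_i$ and, for $i\ne j$, $\cK_i\cE_j=q^{-2}\cE_j\cK_i$ and
\begin{equation}\label{serre}
\cE_i^3\cE_j-[3]\,\cE_i^2\cE_j\cE_i+[3]\,\cE_i\cE_j\cE_i^2-\cE_j\cE_i^3=0.
\end{equation}
Here $-[3]=q^2-1+q^{-2}$ is the number $\{3\}_q$ of \cite{iz}. The coproduct is
$\Delta(\cE_i)=\cE_i\ox\cK_i+1\ox\cE_i$, $\Delta(\cK_i)=\cK_i\ox\cK_i$.

\subsection{Weight modules}
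Let $\cO$ be the category of $\fb_+$-modules $V=\bigoplus_{h\in\C}V_h$ such that
the $V_h$ are finite-dimensional superspaces, the weights $h$ lie in finitely
many sets $h_0-2\Z_{\ge0}$, and
\[
\cE_1V_h\subset V_{h+2},\qquad \cE_0V_h\subset V_{h-2},\qquad
\cK_1=\cK_0^{-1}=\varepsilon q_*^H .
\]
The operator $H$ is $h$ on $V_h$, and $\varepsilon$ is $1$ on even and $-1$ on
odd vectors. Morphisms preserve weight and parity. It is convenient to replace
the generators by
\[
e_1=\cE_1\varepsilon,\qquad e_0=(q_*-q_*^{-1})^2\,\varepsilon\cE_0 .
\]
These again satisfy \eqref{serre}, since its four monomials acquire the same
factor. By the sign rule, $\cE_1$ acts on $V\ox V'$ as
$\cE_1\ox\varepsilon q_*^H+\varepsilon\ox\cE_1$, where $\ox$ is now the ordinary
tensor product of operators, and similarly for $\cE_0$. Composing with
$\varepsilon\ox\varepsilon$ removes all the signs:
\begin{equation}\label{cop}
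e_1\mapsto e_1\ox q_*^{H}+1\ox e_1,\qquad e_0\mapsto e_0\ox q_*^{-H}+1\ox e_0 .
\end{equation}

In the Grothendieck ring of $\cO$, let $F^m$ be spanned by the classes of
modules whose weights all have real part at most $-m$. Then
$F^mF^n\subset F^{m+n}$. We work in the completion $\bK$ for this filtration,
and keep the notation $F^m$ for its closure there. We do not assume that $\bK$
is commutative.

Let $U_h^\pm$ be the one-dimensional even, respectively odd, module of weight
$h$. We write
\[
U_h=U_h^+,\qquad \sigma=[U_0^-],\qquad w=[U_{-2}^-]=\sigma[U_{-2}] .
\]
By \eqref{cop}, $U_h^\pm\ox V$ is $V$ with the same $e_i$ and with shifted
weight and parity. In $V\ox U_h^\pm$ the operators $e_1,e_0$ are in addition
multiplied by $q_*^{h},q_*^{-h}$, which conjugation by $q_*^{hH/2}$ undoes. So
the classes $[U_h^\pm]$ are central and invertible. Since $w\in F^2$, the
element $1-w$ is invertible too.

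\subsection{Evaluation and prefundamental modules}
The following modules are those of \cite{iz}. In each, $\la\in\C^\times$, the
vector $v_0$ is even, and $v_k$ has parity $k$ and weight $h-2k$.

The evaluation module $W_s(\la)$, $s\in\Z_{\ge0}$, has $h=s$, basis
$v_0,\dots,v_s$, and
\[
\cE_1v_k=\la[k]v_{k-1},\qquad \cE_0v_k=\la[s-k]v_{k+1}.
\]
Those with odd $s$ are the modules without a classical limit. The Verma module
$\cW_s(\la)$, $s\in\C$, has $h=s$, basis $v_k$, $k\ge0$, and
\[
\cE_1v_k=\la[k][s-k+1]v_{k-1},\qquad \cE_0v_k=\la v_{k+1}.
\]
The prefundamental module $\rho_\pm(\la)$ is given by $\cE_1=\la\alpha_\pm$,
$\cE_0=\la\alpha_\mp$, where
$q\alpha_+\alpha_-+q^{-1}\alpha_-\alpha_+=-(q+q^{-1})^{-1}$. It acts on the Fock
space whose vacuum $v_0$ has $h=0$ and is killed by $\cE_1$. In the basis
$v_k=\alpha_\mp^kv_0$ this reads
\[
\cE_1v_k=\la\,\frac{1-t^{\mp k}}{(q_*-q_*^{-1})^2}\,v_{k-1},\qquad
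\cE_0v_k=\la v_{k+1}.
\]

\begin{Def}
A \emph{chain} is a module with a finite or infinite basis $v_0,v_1,\dots$ of
weights $h,h-2,\dots$ and of alternating parities. Its \emph{data} are $h$, the
parity of $v_0$, the dimension, and the numbers $\gamma_k$ defined by
$e_1e_0v_{k-1}=\gamma_kv_{k-1}$.
\end{Def}

\begin{Lem}\label{chain}
If $\gamma_k=0$, the class of a chain is the sum of the classes of its two
pieces, spanned by the $v_l$ with $l<k$ and with $l\ge k$. Chains with the same
data have the same class in $\bK$.
\end{Lem}

\begin{proof}
If $\gamma_k=0$, then $e_0v_{k-1}=0$ or $e_1v_k=0$, so one piece is a submodule
and the other is the quotient. Cutting at all such $k$ gives a convergent sum of
chains with no vanishing $\gamma_k$. Each of these has the basis $e_0^kv_0$, in
which the action is determined by the data.
\end{proof}

Now comes the polynomial model. For $a,c\in\C$ let $M(a,c)=\C[x]$, where $x^k$
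has weight $-2k$ and parity $k$. Then $D=q_*^H$ acts by $Df(x)=f(x/t)$, and we
set
\begin{equation}\label{model}
e_1=x^{-1}(1-D),\qquad e_0=x\,(a-ct\,D^{-1}).
\end{equation}
This is a chain, with
\begin{equation}\label{gamma}
\gamma_k=(1-t^{-k})(a-ct^k)=a(1-t^{-k})+c(1-t^k).
\end{equation}
For the rest of the article we write
\[
\la_\pm=q_*^{\pm\frac{s+1}2}\la .
\]
The numbers $\gamma_k=\la^2(q_*-q_*^{-1})^2[k][s-k+1]$ of $W_s(\la)$ and
$\cW_s(\la)$ equal \eqref{gamma} with $(a,c)=(\la_+^2,\la_-^2)$, as noted in
\cite{blz3}. Those of $\rho_\pm(\la)$ are $\la^2(1-t^{\mp k})$. The Appendix
shows that all these formulas do define modules. By Lemma \ref{chain},
\begin{equation}\label{dict}
\begin{gathered}
{}[\rho_+(\la)]=[M(\la^2,0)],\qquad [\rho_-(\la)]=[M(0,\la^2)],\\
[\cW_s(\la)]=[U_s][M(\la_+^2,\la_-^2)].
\end{gathered}
\end{equation}

\section{The exact sequence and the Grothendieck ring}\label{sec:groth}

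\subsection{Restriction to the diagonal}
The following proposition is the heart of the proof.

\begin{Prop}\label{key}
Let $N=M(0,c)\ox M(a,0)=\C[x,y]$. The maps
\[
(jF)(x,y)=(x-y)F(tx,y),\qquad (rF)(x)=F(x,x)
\]
form an exact sequence in $\cO$:
\[
0\longrightarrow U_{-2}^-\ox N\xrightarrow{\ j\ }N\xrightarrow{\ r\ }M(a,c)
\longrightarrow0 .
\]
\end{Prop}

\begin{proof}
The sequence is clearly exact as a sequence of vector spaces, and the maps
respect weight and parity. Let $D_y$ be the substitution $y\mapsto y/t$, and let
$D=q_*^H$ be the substitution $(x,y)\mapsto(x/t,y/t)$. By \eqref{cop} and
\eqref{model}, the action on $N$ is
\begin{equation}\label{onN}
e_1=y^{-1}+(x^{-1}-y^{-1})D_y-x^{-1}D,\qquad e_0=ay-ct\,xD^{-1}.
\end{equation}
On the diagonal the middle term of $e_1$ vanishes and \eqref{onN} becomes
\eqref{model}. Thus $r$ is a morphism.

Next we move the factor $x-y$ through \eqref{onN}. The operator $D^{\pm1}$
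multiplies it by $t^{\mp1}$, while $D_y$ turns it into $x-y/t$, and
\[
(x^{-1}-y^{-1})(x-y/t)=(x-y)\big((tx)^{-1}-y^{-1}\big).
\]
Hence
\begin{align*}
e_1\circ(x-y)&=(x-y)\circ
 \Big(y^{-1}+\big((tx)^{-1}-y^{-1}\big)D_y-(tx)^{-1}D\Big),\\
e_0\circ(x-y)&=(x-y)\circ\Big(ay-ct\,(tx)D^{-1}\Big).
\end{align*}
The operators in brackets are \eqref{onN} with $tx$ in place of $x$. This says
exactly that $e_ij=je_i$.
\end{proof}

\begin{Thm}\label{wronskian}
For all $\la,\mu\in\C^\times$,
\begin{equation}\label{both}
[\rho_+(\la)][\rho_-(\mu)]=[\rho_-(\mu)][\rho_+(\la)]
=\frac{[M(\la^2,\mu^2)]}{1-w}.
\end{equation}
Put $f_s=[U_{-s}]/(1-w)$. Then for $s\in\C$
\begin{equation}\label{fact}
[\rho_+(\la_+)][\rho_-(\la_-)]=f_s\,[\cW_s(\la)],
\end{equation}
and for $s\in\Z_{\ge0}$
\begin{equation}\label{wr}
[W_s(\la)]=f_s^{-1}[\rho_+(\la_+)][\rho_-(\la_-)]
-\sigma^{s+1}f_{-s-2}^{-1}[\rho_+(\la_-)][\rho_-(\la_+)].
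\end{equation}
\end{Thm}

\begin{proof}
Proposition \ref{key} gives
\begin{equation}\label{one}
(1-w)[M(0,c)][M(a,0)]=[M(a,c)].
\end{equation}
For the opposite order we transpose. Given a module $V$ for the parameter
$q_*^{-1}$, let $V^\vee=\bigoplus V_h^*$, with $V_h^*$ in weight $h$, and let
$e_1,e_0$ act as the transposes of $e_0,e_1$. This is a module for the parameter
$q_*$, because reversing the words only changes the sign of \eqref{serre}. The
functor is exact, and $(V\ox V')^\vee=V^\vee\ox V'^\vee$ by \eqref{cop}. It
preserves the data of a chain, and in \eqref{gamma} replacing $t$ by $t^{-1}$
interchanges $a$ and $c$. So it sends $[M(a,c)]$ to $[M(c,a)]$ and $w$ to $w$.
Applied to \eqref{one} for $q_*^{-1}$, with $a$ and $c$ interchanged, it gives
\[
(1-w)[M(a,0)][M(0,c)]=[M(a,c)].
\]
Now \eqref{both} and \eqref{fact} follow from \eqref{dict}.

For $s\in\Z_{\ge0}$ the chain $\cW_s(\la)$ has $\gamma_{s+1}=0$. Its upper piece
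has the data of $W_s(\la)$. Since $[s+1+k][-k]=[k][-s-1-k]$, its lower piece has
the data of $\cW_{-s-2}(\la)$, with parity shifted by $s+1$. Lemma \ref{chain}
gives
\begin{equation}\label{bgg}
[W_s(\la)]=[\cW_s(\la)]-\sigma^{s+1}[\cW_{-s-2}(\la)],
\end{equation}
and \eqref{wr} follows from \eqref{fact}.
\end{proof}

\begin{Rem}
The filtration of \cite{iz} can be read off as well. If $t$ is not a root of
unity, $e_0$ is injective on every $M(a,c)^\vee$, so the transposed sequence is
\[
0\to U_{-s}\ox\cW_s(\la)\to\rho_+(\la_+)\ox\rho_-(\la_-)
\xrightarrow{\,j^\vee\,}U_{-2}^-\ox\rho_+(\la_+)\ox\rho_-(\la_-)\to0 .
\]
The kernels of the powers of $j^\vee$ exhaust the middle term, with successive
quotients $(U_{-2}^-)^{\ox m}\ox U_{-s}\ox\cW_s(\la)$, $m\ge0$.
\end{Rem}

\subsection{Baxter and fusion relations}
Write $A(\la)=[\rho_+(\la)]$ and $B(\la)=[\rho_-(\la)]$. As $[W_0(\la)]=1$, the
case $s=0$ of \eqref{wr} is the $q$-Wronskian identity
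\begin{equation}\label{qw}
A(q_*\la)B(\la)=(1-w)^{-1}+wA(\la)B(q_*\la).
\end{equation}

\begin{Lem}\label{comm}
All the classes $[\rho_\pm(\la)]$, $[\cW_s(\la)]$, $[W_s(\la)]$ commute.
\end{Lem}

\begin{proof}
By Theorem \ref{wronskian} it suffices to treat the $A$'s and $B$'s, and every
$A$ commutes with every $B$. The right side of \eqref{qw} lies in $1+F^2$, so
the two commuting factors on the left have inverses in $F^0$. Fix $\mu$ and let
$C(\la)=A(\mu)A(\la)-A(\la)A(\mu)\in F^0$. The commutator of $A(\mu)$ with
\eqref{qw} gives
\[
C(q_*\la)=w\,C(\la)B(q_*\la)B(\la)^{-1}.
\]
So if all $C(\la)$ lie in $F^m$, they all lie in $F^{m+2}$. Hence $C=0$. The
commutator of $B(\mu)$ with \eqref{qw} treats the $B$'s in the same way.
\end{proof}

\begin{Thm}\label{relations}
In $\bK$ one has the Baxter relations
\begin{equation}\label{baxter}
[W_1(\la)][\rho_\pm(\la)]=[U_1][\rho_\pm(q_*^{\pm1}\la)]
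+\sigma[U_{-1}][\rho_\pm(q_*^{\mp1}\la)]
\end{equation}
and, for $s\ge1$, the fusion relations
\begin{equation}\label{fusion}
[W_s(q_*^{\frac12}\la)][W_s(q_*^{-\frac12}\la)]
=[W_{s+1}(\la)][W_{s-1}(\la)]+\sigma^s .
\end{equation}
\end{Thm}

\begin{proof}
Let $X_n=(1-w)A(q_*^n\la)$, $Y_n=w^nB(q_*^n\la)$ and $d_{m,n}=X_mY_n-X_nY_m$.
Formula \eqref{wr} says that
\[
d_{n+s+1,n}=w^n[U_{-s}]\,[W_s(q_*^{\,n+\frac{s+1}2}\la)],
\qquad\text{in particular}\quad d_{n+1,n}=w^n .
\]
The entries commute, so for $Z=X$ or $Z=Y$ we have
\begin{align*}
d_{1,-1}Z_0&=d_{0,-1}Z_1+d_{1,0}Z_{-1},\\
d_{s+2,1}\,d_{s+1,0}&=d_{s+2,0}\,d_{s+1,1}+d_{s+2,s+1}\,d_{1,0}.
\end{align*}
The first line reads $[W_1(\la)]Z_0=[U_1]Z_1+\sigma[U_{-1}]Z_{-1}$, which is
\eqref{baxter}. The second line, divided by $w[U_{-2s}]$, is \eqref{fusion} at
the point $q_*^{(s+2)/2}\la$.
\end{proof}

\begin{Rem}
In the arXiv version of \cite{iz}, relation \eqref{baxter} is printed with
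$-\sigma$. Counting dimensions in weight $-1$ shows that the sign must be $+$.
The operator relation stated there agrees with \eqref{baxter}.
\end{Rem}

\section{Q-operators and transfer matrices for SCFT}\label{sec:transfer}

Here $q$ is not a root of unity. We use the universal $R$-matrix of
$U_q(C^{(2)}(2))$ in the following form \cite{kt}, \cite{klt}. It is a Cartan
factor times a series $\Theta=\sum_\beta\Theta_\beta$ over
$\beta=(n_0,n_1)\in\Z_{\ge0}^2$, with $\Theta_0=1$. Each $\Theta_\beta$ is a
finite combination of tensor products of a word in the $\cE_i$ and a word in the
lower generators $\cF_i$, both containing the index $i$ exactly $n_i$ times.
With the Cartan factor cancelled, the identity
$(\Delta\ox1)\bR=\bR_{13}\bR_{23}$ becomes
\begin{equation}\label{theta}
(\Delta\ox1)\Theta_\beta=\sum_{\beta'+\beta''=\beta}
(\Theta_{\beta'})_{13}\,(\cK_{\beta'})_2\,(\Theta_{\beta''})_{23},
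\qquad \cK_{(n_0,n_1)}=\cK_0^{n_0}\cK_1^{n_1}.
\end{equation}
In SCFT the $\cF_i$ act as multiples of the integrals of two vertex operators
$V_\pm(u)$. The image of $\Theta$ is, by definition, the ordered exponential
$Pexp^{(q)}$ of \cite[Section 2]{kz} and \cite{iz}. The argument below works for
any representation of the lower Borel subalgebra.

Only the terms $\Theta_{(n,n)}$ preserve the weight in the first factor. For
$V$ in $\cO$ and formal variables $z,\zeta$, we take the supertrace in that
factor and set
\[
\tau(V)=\sum_{n\ge0}\sum_h\zeta^{2n}z^h\,\sTr_{V_h}\Theta_{(n,n)} .
\]

\begin{Lem}\label{tau}
The map $\tau$ extends to a ring homomorphism on $\bK$, and
$\tau(U_h^\pm)=\pm z^h$.
\end{Lem}

\begin{proof}
It is additive on exact sequences, and $\tau(F^m)$ contains only powers $z^h$
with $\operatorname{Re}h\le-m$. In the supertrace of \eqref{theta} over
$V_h\ox V'_{h'}$, only $\beta'$ and $\beta''$ of the form $(n,n)$ contribute.
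For these all words are even and $\cK_{\beta'}$ acts as $1$. Hence
$\tau(V\ox V')=\tau(V)\tau(V')$. On $U_h^\pm$ only $\Theta_0$ contributes.
\end{proof}

For our modules $\tau$ depends on $\la$ and $\zeta$ only through $\la\zeta$. So
we put $\zeta=1$ and regard $\la$ as formal. With $z=q_*^\nu$, define
\[
\bT_s(\la)=\tau(W_s(\la)),\qquad \bT_s^+(\la)=\tau(\cW_s(\la)),
\]
\[
\bQ_\pm(\la)=(1+z^{-2})\,\la^{\pm\nu}\,\tau(\rho_\pm(\la)),
\]
where $(q_*^k\la)^\nu=z^k\la^\nu$. Then
$\bQ_\pm(\la)=\la^{\pm\nu}(1+O(\la^2))$ is invertible.

\begin{Rem}
The variable $z$ may be specialized. In the infinite chains above, the diagonal
entry of a word at $v_k$ is a Laurent polynomial in $t^k$, by \eqref{gamma}. So
each coefficient of a power of $\la$ is a finite combination of the functions
$z^h/(1+t^lz^{-2})$, $l\in\Z$. The momentum $P$ commutes with these
coefficients, and $z$ can be any function of $P$ that avoids the poles.

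Let $q=e^{\pi ib^2}$, $b_*^2=b^2-\frac12$ and $P_*=Pb_*^2/b^2$. The twist is
evaluated in \cite{iz} as $z^H$ with
\[
z=e^{2\pi iP_*},\qquad\text{so that}\quad \nu=2P_*/b_*^2,\qquad
z+z^{-1}=2\cos(2\pi P_*).
\]
The choice $z=e^{2\pi iP}$ is equally allowed. Our prefactor is
$1+z^{-2}=2\cos(2\pi P_*)e^{-2\pi iP_*}$. It appears in \cite{iz} with the
opposite sign in the exponent; the constant term of \eqref{TQQ} requires the
sign used here.
\end{Rem}

\begin{Thm}\label{main}
The operators $\bQ_\pm$, $\bT_s$, $\bT_s^+$ commute for all values of their
arguments. They satisfy
\begin{align}
(z+z^{-1})\,\bT_s^+(\la)&=\bQ_+(\la_+)\bQ_-(\la_-),\label{TplusQQ}\\
(z+z^{-1})\,\bT_s(\la)&=\bQ_+(\la_+)\bQ_-(\la_-)
 +(-1)^s\bQ_+(\la_-)\bQ_-(\la_+),\label{TQQ}\\
\bT_1(\la)\bQ_\pm(\la)&=\pm\bQ_\pm(q_*\la)\mp\bQ_\pm(q_*^{-1}\la),\label{TQ}\\
\bT_s(q_*^{\frac12}\la)\bT_s(q_*^{-\frac12}\la)
 &=\bT_{s+1}(\la)\bT_{s-1}(\la)+(-1)^s\qquad(s\ge1).\label{TT}
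\end{align}
Here $\bT_0=1$, and \eqref{TQQ} with $s=0$ is the quantum super-Wronskian
relation. Moreover,
\begin{equation}\label{T2Q}
\bT_2(q_*^{\frac12}\la)\bQ_\pm(\la)
=\bQ_\pm(q_*^2\la)\mp\bT_1(q_*\la)\bQ_\pm(q_*^{-1}\la),
\end{equation}
\begin{equation}\label{sum}
\bT_s(\la)=\bQ_\pm(\la_+)\bQ_\pm(\la_-)\sum_{k=-s/2}^{s/2}
\frac{(-1)^{k\pm\frac s2}}
{\bQ_\pm(q_*^{k+\frac12}\la)\,\bQ_\pm(q_*^{k-\frac12}\la)} .
\end{equation}
\end{Thm}

\begin{proof}
We have $\tau(\sigma)=-1$ and $\tau(f_s)=z^{-s}/(1+z^{-2})$. Applying $\tau$ to
Lemma \ref{comm} and to \eqref{fact}, \eqref{bgg}, \eqref{baxter},
\eqref{fusion} gives the commutativity and \eqref{TplusQQ}--\eqref{TT}. By
\eqref{TT}, $\bT_2(q_*^{1/2}\la)=\bT_1(q_*\la)\bT_1(\la)+1$, and two
applications of \eqref{TQ} give \eqref{T2Q}.

Finally let $\phi_\pm=\bQ_\mp/\bQ_\pm$. The super-Wronskian relation gives
\[
\phi_\pm(q_*^{k+\frac12}\la)+\phi_\pm(q_*^{k-\frac12}\la)
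=\frac{z+z^{-1}}{\bQ_\pm(q_*^{k+\frac12}\la)\,\bQ_\pm(q_*^{k-\frac12}\la)} .
\]
Summed over $k$ with the signs $(-1)^{k\pm s/2}$, the left side telescopes to
$\phi_\pm(\la_\mp)+(-1)^s\phi_\pm(\la_\pm)$. Multiplying by
$\bQ_\pm(\la_+)\bQ_\pm(\la_-)$ and using \eqref{TQQ}, we obtain \eqref{sum}.
\end{proof}

\appendix
\section{The Serre relations}

We check \eqref{serre} for all the chains of Section \ref{sec:rep} at once.
Define $\gamma_k$ by \eqref{gamma} for all $k\in\Z$. Every basis vector
satisfies
\[
e_0e_1v_k=\gamma_kv_k,\qquad e_1e_0v_k=\gamma_{k+1}v_k .
\]
This includes the end vectors, because $\gamma_0=0$, and $\gamma_{s+1}=0$ for
$W_s(\la)$. The two Serre expressions therefore send $v_k$ to
\[
(\gamma_{k+1}-[3]\gamma_k+[3]\gamma_{k-1}-\gamma_{k-2})\,e_1^2v_k
\]
and
\[
(\gamma_k-[3]\gamma_{k+1}+[3]\gamma_{k+2}-\gamma_{k+3})\,e_0^2v_k .
\]
Both vanish, since $\gamma_k$ is a linear combination of $1$, $t^k$, $t^{-k}$
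and
\[
X^3-[3]X^2+[3]X-1=(X-1)(X-t)(X-t^{-1}).
\]

\end{document}
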